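\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[top=30mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\be}{\boldsymbol{\varepsilon}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cTm}{\mathcal{T}^{\mathfrak{m}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
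\numberwithin{equation}{section}
\allowdisplaybreaks

\title[The tribonacci conjecture for alternating multiple $T$-values]{The tribonacci conjecture fails for motivic alternating multiple $T$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Xu and Zhao conjectured that the dimensions of the spaces of alternating multiple $T$-values are the tribonacci numbers.
We prove that the motivic dimensions agree with this prediction up to weight $8$, and that in weight $9$ the dimension is $150$ instead of $149$.
Thus the conjecture is false for motivic values, and for real values it contradicts the period conjecture.
We also obtain an unconditional upper bound in every weight $w$, which is $O(1.9^w)$.
\end{abstract}
\maketitle
% --------------------------------------------------------------------------
\section{Introduction}\label{sec:intro}
% --------------------------------------------------------------------------
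For a tuple $\bk=(k_1,\dots,k_r)$ of positive integers and a tuple $\be=(\varepsilon_1,\dots,\varepsilon_r)$ of signs with $(k_r,\varepsilon_r)\neq(1,1)$, the \emph{alternating multiple $T$-value} (AMTV) is the real number
\[
T(\bk;\be)\coloneqq 2^r\sum_{0<n_1<\cdots<n_r}\frac{\varepsilon_1^{n_1}\cdots\varepsilon_r^{n_r}}{(2n_1-1)^{k_1}(2n_2-2)^{k_2}\cdots(2n_r-r)^{k_r}}.
\]
Its weight is $k_1+\cdots+k_r$.
These numbers were introduced by Xu and Zhao~\cite{XZ}.
They include $\pi/2$, twice Catalan's constant (both up to sign), and the multiple $T$-values of Kaneko and Tsumura~\cite{KT}.
Put
\[
\omega_0\coloneqq\frac{\dif t}{t},\qquad \omega_+\coloneqq\frac{2\,\dif t}{1-t^2},\qquad \omega_-\coloneqq\frac{2\,\dif t}{1+t^2}.
\]
Up to sign, the AMTVs of weight $w$ are exactly the convergent iterated integrals of length $w$ of these three forms over $[0,1]$ (see \cite[Section~1.2]{XYZ}).

Let $\cT_w$ be the $\QQ$-span of the AMTVs of weight $w$, with $\cT_0\coloneqq\QQ$.
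An AMTV is a $\QQ(i)$-linear combination of multiple zeta values of level four, so the work of Deligne and Goncharov~\cite{DG} gives $\dim_\QQ\cT_w\leq 2^w$.
Experiments yield much smaller dimensions, and they led to the following prediction.
\begin{conjecture}[Xu--Zhao~\cite{XZ}]\label{conj:XZ}
The dimension of $\cT_w$ is the tribonacci number $t_w$ given by
\[
\sum_{w\geq0}t_ws^w=\frac{1}{1-s-s^2-s^3}.
\]
\end{conjecture}
The subsequent computations of Xu, Yan, and Zhao~\cite{XYZ} cover the weights less than $9$.

As with Zagier's conjecture on multiple zeta values, the algebraic content of such a prediction is a statement about motivic periods.
Let $\cTm_w$ be the space of motivic AMTVs of weight $w$, defined in Section~\ref{sec:motivic}.
We have $\dim_\QQ\cT_w\leq\dim_\QQ\cTm_w$, and equality holds if Grothendieck's period conjecture is true for mixed Tate motives over $\ZZ[i,1/2]$.

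Our first result is an upper bound in every weight.
Define power series $K$ and $S$ with constant term $1$ by
\begin{equation}\label{eq:KS}
\frac{1}{K(s)^2}=s^2+\frac{1-2s}{(1-s)^2}\,S(s^2),\qquad S(s)=\frac{(1-s)(1-sK(s))}{(1-2s)K(s)}.
\end{equation}
They are uniquely determined, because $S$ modulo $s^n$ determines $K$, and hence $S$, modulo $s^{2n}$.
One finds
\begin{align*}
S(s)&=1+s^2+s^3+2s^4+3s^5+\cdots,\\
K(s)&=1+s^3+s^4+2s^5+4s^6+7s^7+12s^8+23s^9+41s^{10}+\cdots.
\end{align*}
\begin{theorem}[Upper bound]\label{thm:upper}
For every $w\geq 0$, we have $\dim_\QQ\cT_w\leq\dim_\QQ\cTm_w\leq d_w$, where
\[
\sum_{w\geq0}d_ws^w\coloneqq\frac{1-sK(s)}{1-2s}.
\]
\end{theorem}
\begin{corollary}\label{cor:growth}
We have $\dim_\QQ\cT_w=O(1.9^w)$ as $w\to\infty$.
\end{corollary}
The sequences $(t_w)$ and $(d_w)$ separate just beyond the range of the experiments:
\[
\begin{array}{c|cccccccccccc}
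w&0&1&2&3&4&5&6&7&8&9&10&11\\\hline
t_w&1&1&2&4&7&13&24&44&81&149&274&504\\
d_w&1&1&2&4&7&13&24&44&81&150&277&513
\end{array}
\]
Our main result decides between them.
\begin{theorem}[Failure of the motivic tribonacci conjecture]\label{thm:main}
We have $\dim_\QQ\cTm_w=d_w$ for all $w\leq 9$.
In particular,
\[
\dim_\QQ\cTm_9=150\neq t_9.
\]
\end{theorem}
Hence Conjecture~\ref{conj:XZ} is false for motivic values.
For the real numbers themselves the refutation is conditional: the equality $\dim_\QQ\cT_9=149$ would require a relation that is not motivic, and so would contradict the period conjecture.
We do not know whether $\dim_\QQ\cTm_w=d_w$ for all $w$.

The poles of $\omega_0$, $\omega_+$, and $\omega_-$ are the three pairs of antipodal vertices of an octahedron.
We use the antipodal map to construct a large subalgebra of the motivic Lie algebra that annihilates all AMTVs, and this proves Theorem~\ref{thm:upper}.
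For Theorem~\ref{thm:main}, we write the leading terms of the generators as Hamiltonians and evaluate their Poisson brackets at a few special points.
The Hamiltonian description of the Ihara bracket goes back to Drinfeld~\cite{Dr}.
The reduction of leading terms modulo $2$, which we use for some of the brackets, is due to Deligne~\cite{De}; see also Glanois~\cite{G}.
The generator of weight one behaves like a kinetic energy, and the resulting structure resembles the Lie algebra of classical mechanics studied by McLachlan and Murua~\cite{MM}.

The rest of the paper proceeds as follows.
Section~\ref{sec:motivic} defines motivic AMTVs and lists the facts that we quote.
Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper} and Theorem~\ref{thm:main} in Section~\ref{sec:lower}.
Section~\ref{sec:misc} contains the proof of Corollary~\ref{cor:growth}.
% --------------------------------------------------------------------------
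\section{Motivic alternating multiple $T$-values}\label{sec:motivic}
% --------------------------------------------------------------------------
\subsection{Notation and the definition}
% --------------------------------------------------------------------------
Let $\Sigma\coloneqq\{0,\infty,\pm1,\pm i\}$.
The maps $t\mapsto it$ and $t\mapsto(1-t)/(1+t)$ generate the group of rotations of the octahedron with vertex set $\Sigma$, and they are defined over $\ZZ[i,1/2]$.
The antipode of $v\in\Sigma$ is $v^*\coloneqq-1/\bar v$.
At each $v\in\Sigma$ we take as tangential base point the image, under a rotation, of the tangent vector $1$ at $0$.
It is well defined up to a fourth root of unity.
At $v=0$ and $v=1$ we choose the vectors $1$ and $-2$.

Let $L$ be the graded Lie algebra over $\QQ$ with generators $e_v$ ($v\in\Sigma$) of weight one and the single relation $\sum_ve_v=0$.
It is free on
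\[
A\coloneqq e_0,\quad B\coloneqq e_1-e_{-1},\quad C\coloneqq e_i-e_{-i},\quad P\coloneqq e_1+e_{-1},\quad Q\coloneqq e_i+e_{-i}.
\]
The \emph{depth} is the total degree in $B,C,P,Q$.
Let $I\subset L$ be the ideal generated by $P$ and $Q$.
It is also generated by the elements $e_v+e_{v^*}$, so it is stable under rotations.
The letter $\zeta$ always denotes a fourth root of unity.

Let $\cH=\bigoplus_{w\geq0}\cH_w$ be the $\QQ$-algebra of effective motivic periods of mixed Tate motives over $\ZZ[i,1/2]$, formed with the canonical fiber functor.
Let $\Phi\in\cH\langle\!\langle A,B,C,P,Q\rangle\!\rangle$ be the generating series of the motivic iterated integrals along $[0,1]$ of
\[
\sum_{v\neq\infty}e_v\frac{\dif t}{t-v}=A\,\omega_0-\frac{B}{2}\,\omega_++\frac{iC}{2}\,\omega_-+P\,\frac{t\,\dif t}{t^2-1}+Q\,\frac{t\,\dif t}{t^2+1}.
\]
We define $\cTm_w\subset\cH_w$ to be the $\QQ$-span of the coefficients in $\Phi$ of the words of length $w$ in $A,B,C$.
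By the shuffle product, $\cTm\coloneqq\bigoplus_w\cTm_w$ is an algebra.
It contains the motivic $2\pi i$, which is $8$ times the coefficient of $C$.

With our base points the coefficients of $A$ and $B$ vanish.
Thus $\cTm_w$ is already spanned by the convergent integrals, whose periods are the AMTVs up to powers of $2$ and $i$.
Since AMTVs are real, it follows that
\[
\dim_\QQ\cT_w=\dim_{\QQ(i)}\QQ(i)\cT_w\leq\dim_\QQ\cTm_w.
\]
Equality holds if the period map $\cH\otimes\QQ(i)\to\CC$ is injective, which is the period conjecture in this setting.
% --------------------------------------------------------------------------
\subsection{The action of the motivic Lie algebra}
% --------------------------------------------------------------------------
Let $\fu$ be the graded Lie algebra of the unipotent part of the motivic Galois group of $\ZZ[i,1/2]$.
We write $\cU(\cdot)$ for enveloping algebras.
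The following facts are standard; see \cite[Sections~2, 5, and 6]{DG}, \cite{De}, and \cite{G}, and \cite{B} for the language of motivic periods.
\begin{enumerate}[label=(M\arabic*),leftmargin=12mm]
\item\label{M1} The Lie algebra $\fu$ is free, with one generator $\sigma_k$ in each weight $k\geq1$.
It acts on $\cH$ by derivations, and $\fu_k$ lowers the weight by $k$.
As a graded algebra with $\fu$-action, $\cH$ is isomorphic to $\cU(\fu)^\vee\otimes\QQ[2\pi i]$, where $\vee$ denotes the graded dual.
In particular, $\cH$ is a polynomial algebra.
\item\label{M2} The action on the fundamental groupoid of $\mathbb{P}^1\setminus\Sigma$ is described by graded linear maps $\psi_{uv}\colon\fu\to L$ ($u,v\in\Sigma$) with $\psi_{uv}+\psi_{vv'}=\psi_{uv'}$.
Let $D^u_\sigma$ be the derivation of $L$ with $D^u_\sigma(e_v)=[e_v,\psi_{uv}(\sigma)]$.
Then
\begin{equation}\label{eq:Ihara}
\psi_{uv}([\sigma,\kappa])=D^u_\sigma\psi_{uv}(\kappa)-D^u_\kappa\psi_{uv}(\sigma)+[\psi_{uv}(\sigma),\psi_{uv}(\kappa)].
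\end{equation}
Up to an overall sign that depends on conventions, the action on the coefficients of $\Phi$ is
\begin{equation}\label{eq:action}
\sigma\Phi=D^0_\sigma\Phi-\Phi\,\psi_{01}(\sigma).
\end{equation}
\item\label{M3} The maps $\psi_{uv}$ are functorial, and they do not change when tangent vectors are multiplied by roots of unity.
Thus $\psi_{gu,gv}=g\circ\psi_{uv}$ for a rotation $g$, where $g(e_v)\coloneqq e_{gv}$.
Likewise, the conjugation of $\QQ(i)$ induces a graded involution $\sigma\mapsto\bar\sigma$ of $\fu$, and $\psi_{\bar u\bar v}(\bar\sigma)$ is the image of $\psi_{uv}(\sigma)$ under the substitution $e_{v'}\mapsto e_{\overline{v'}}$.
\item\label{M4} The element $\psi_{01}(\sigma_k)$ has no part of depth zero, and its part of depth one is a nonzero element $\sum_\zeta c_k(\zeta)\ad(A)^{k-1}e_\zeta$.
For $k\geq2$, we have
\[
c_k(\zeta^{-1})=(-1)^{k-1}c_k(\zeta),\qquad c_k(\zeta^2)=2^{k-1}\bigl(c_k(\zeta)+c_k(-\zeta)\bigr).
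\]
For $k=1$, the numbers $c_1(\zeta)$ are proportional to the real parts of the regularized integrals $\int_0^1\dif t/(t-\zeta)$.
\end{enumerate}
These real parts are $\log2$ for $\zeta=\pm1$ and $\frac12\log2$ for $\zeta=\pm i$.
Solving the relations in \ref{M4} and rescaling $\sigma_k$, we may assume that the part of depth one of $\psi_{01}(\sigma_k)$ is
\begin{equation}\label{eq:depthone}
\begin{cases}
\ad(A)^{k-1}C&\text{if $k$ is even},\\
\ad(A)^{k-1}(\alpha_kP+\beta_kQ+\gamma_kB)&\text{if $k$ is odd}.
\end{cases}
\end{equation}
Here $(\alpha_1,\beta_1,\gamma_1)=(2,1,0)$, and for odd $k\geq3$,
\[
(\alpha_k,\beta_k,\gamma_k)=\bigl(2^{k-1},\,1-2^{k-1},\,2^{k-1}(2^k-1)\bigr).
\]
For $k=3$ and $k=5$, these triples are $(4,-3,28)$ and $(16,-15,496)$.

We set
\[
\fk\coloneqq\{\sigma\in\fu\mid\psi_{01}(\sigma)\in I\}.
\]
The rotations act transitively on the oriented edges of the octahedron.
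Hence, by \ref{M2} and \ref{M3}, every $\sigma\in\fk$ satisfies $\psi_{uv}(\sigma)\in I$ and $D^u_\sigma(L)\subset I$ for all $u,v$.
\begin{lemma}\label{lem:kernel}
The space $\fk$ annihilates $\cTm$.
Moreover, if $\dim(\fu/\fk)_w\geq r_w\geq0$ for all $w\geq2$, then $\dim\cTm_w$ is at least the coefficient of $s^w$ in
\[
\frac{1}{1-s}\prod_{n\geq2}(1-s^n)^{-r_n}.
\]
\end{lemma}
\begin{proof}
For $\sigma\in\fk$, every word on the right-hand side of \eqref{eq:action} contains $P$ or $Q$.
This proves the first claim.

Consider the map $\cH_w\to\fu_w^\vee$ that sends $f$ to $\sigma\mapsto\sigma f\in\cH_0=\QQ$.
It kills products of elements of positive weight.
By \eqref{eq:action}, it sends the coefficient of a word in $\Phi$ to the coefficient of the same word in $\psi_{01}$, up to sign.
So it maps $\cTm_w$ onto $(\fu/\fk)_w^\vee$, and $\cTm_w$ contains $r_w$ elements that are linearly independent modulo products in $\cH$.
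Since $\cH$ is a polynomial algebra, all these elements together with $2\pi i$ are algebraically independent.
\end{proof}
% --------------------------------------------------------------------------
\section{Proof of Theorem~\ref{thm:upper} by using the antipodal map}\label{sec:upper}
% --------------------------------------------------------------------------
\subsection{A subalgebra that annihilates all AMTVs}
% --------------------------------------------------------------------------
Define an involution $\theta$ of $\fu$ by $\theta(\sigma)\coloneqq(-1)^w\bar\sigma$ for $\sigma\in\fu_w$.
By \eqref{eq:Ihara}, the image under $\psi_{01}$ of a commutator has no part of depth one.
Hence \ref{M3} and \eqref{eq:depthone} show that $\theta(\sigma_k)\equiv-\sigma_k$ modulo $[\fu,\fu]$.
After replacing $\sigma_k$ by $(\sigma_k-\theta\sigma_k)/2$, which does not affect \eqref{eq:depthone}, we have $\theta(\sigma_k)=-\sigma_k$.
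Let $\fu^\pm$ be the $\pm1$-eigenspaces of $\theta$.

Let $\tau$ be the automorphism of $L$ with $\tau(e_v)=-e_{v^*}$.
It induces the identity on $L/I$.
The antipodal map is the composite of the conjugation and the rotation $t\mapsto-1/t$, so \ref{M3} gives
\begin{equation}\label{eq:antipode}
\psi_{u^*v^*}(\theta\sigma)=\tau\psi_{uv}(\sigma)\equiv\psi_{uv}(\sigma)\pmod I.
\end{equation}
Let $\fh$ be the subalgebra of $\fu$ generated by $\ad(\cU(\fu^+))\sigma_1$.
It is graded, and it is stable under $\theta$ and $\ad(\fu^+)$.
\begin{proposition}\label{prop:h}
We have $\fh\subset\fk$.
\end{proposition}
\begin{proof}
Let $\mathfrak n$ be the space of all $\sigma\in\fu$ such that $\psi_{vv^*}(\sigma)\in I$ for every $v$.
It contains $\fk$.
It also contains $\fu^+$, because for $\sigma\in\fu^+$ the congruence \eqref{eq:antipode} reads
\[
-\psi_{vv^*}(\sigma)=\psi_{v^*v}(\sigma)\equiv\psi_{vv^*}(\sigma)\pmod I.
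\]
For $\sigma\in\mathfrak n$, we have
\[
D^u_\sigma(e_v+e_{v^*})=[e_v+e_{v^*},\psi_{uv}(\sigma)]+[e_{v^*},\psi_{vv^*}(\sigma)]\in I,
\]
so $D^u_\sigma$ preserves $I$.
If in addition $\kappa\in\fk$, then all three terms on the right-hand side of \eqref{eq:Ihara} lie in $I$.
Thus $[\mathfrak n,\fk]\subset\fk$, and $\fk$ is a subalgebra stable under $\ad(\fu^+)$.
Finally, $\psi_{01}(\sigma_1)=2P+Q$ lies in $I$.
\end{proof}
% --------------------------------------------------------------------------
\subsection{Computation of the Hilbert series}
% --------------------------------------------------------------------------
Put $\fh^\pm\coloneqq\fh\cap\fu^\pm$.
Then $\fh^+$ is an ideal of $\fu^+$, and it acts trivially on $\fh/[\fh,\fh]$.
\begin{lemma}\label{lem:free}
The map $\cU(\fu^+/\fh^+)\to\fh/[\fh,\fh]$ given by $a\mapsto\ad(a)\sigma_1$ is bijective.
\end{lemma}
\begin{proof}
It is surjective by the definition of $\fh$.
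Write $\cU\coloneqq\cU(\fu)=\QQ\langle\sigma_1,\sigma_2,\dots\rangle$.
Each $x\in\fu$ is uniquely of the form $\sum_kx_k\sigma_k$ with $x_k\in\cU$, and we put $\partial x\coloneqq x_1$.
Then
\[
\partial[x,y]=x\,\partial y-y\,\partial x.
\]
In particular, $\partial[\fh,\fh]\subset\fh\,\cU$.
For $x\in\fu^+$ and $h\in\fh$, we have $\partial[x,h]\equiv x\,\partial h$ modulo $\fh\,\cU$, and also $x\,\fh\,\cU\subset\fh\,\cU$.
By induction, it follows that
\[
\partial(\ad(a)\sigma_1)\equiv a\pmod{\fh\,\cU}\qquad(a\in\cU(\fu^+)).
\]
Hence $\ad(a)\sigma_1\in[\fh,\fh]$ implies $a\in\fh\,\cU\cap\cU(\fu^+)$.
This intersection equals $\fh^+\cU(\fu^+)$, by the Poincar\'e--Birkhoff--Witt theorem for a basis of $\theta$-eigenvectors that begins with a basis of $\fh$.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $K(s)$ denote, for the moment, the Hilbert series of $\cU(\fu^+/\fh^+)$.
For $\epsilon=\pm1$, put
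\[
S_\epsilon(s)\coloneqq\prod_{n\geq1}(1-\epsilon s^n)^{-\dim(\fu^-/\fh^-)_n}.
\]
In the following Hilbert series, a $(-1)$-eigenvector of $\theta$ is counted with the factor $\epsilon$.
The series of $\cU(\fu)$ is $(1-\epsilon s/(1-s))^{-1}$.
By the Shirshov--Witt theorem (see \cite[Chapter~2]{R}), $\fh$ is free on a homogeneous $\theta$-stable lift of $\fh/[\fh,\fh]$.
So the series of $\cU(\fh)$ is $(1-\epsilon sK(s))^{-1}$ by Lemma~\ref{lem:free}.
The Poincar\'e--Birkhoff--Witt theorem now gives
\begin{equation}\label{eq:PBW}
1-\epsilon sK(s)=\Bigl(1-\frac{\epsilon s}{1-s}\Bigr)K(s)S_\epsilon(s).
\end{equation}
With $S\coloneqq S_1$, the case $\epsilon=1$ is the second equation of \eqref{eq:KS}.
Since $S_1(s)S_{-1}(s)=S(s^2)$, the product of the two cases is the first equation.
Thus $K$ and $S$ are the series of Section~\ref{sec:intro}.

By Lemma~\ref{lem:kernel} and Proposition~\ref{prop:h}, $\cTm$ is contained in the space of $\fh$-invariants of $\cH$.
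By \ref{M1} and \eqref{eq:PBW}, this space has Hilbert series
\[
\frac{K(s)S(s)}{1-s}=\frac{1-sK(s)}{1-2s}.\qedhere
\]
\end{proof}
% --------------------------------------------------------------------------
\section{Proof of Theorem~\ref{thm:main} by using Poisson brackets}\label{sec:lower}
% --------------------------------------------------------------------------
\subsection{Hamiltonians and the statement}
% --------------------------------------------------------------------------
A \emph{test algebra} is a complex Lie algebra $\fg$ with a nondegenerate invariant symmetric form $\pr{\cdot}{\cdot}$ and a skew-adjoint derivation $x\mapsto x'$.
The $n$th derivative is written $x^{(n)}$.
We use two examples.
\begin{itemize}[leftmargin=6mm]
\item The \emph{loop algebra} consists of the finite sums $\sum_{\lambda\in\CC}X_\lambda e^{\lambda t}$ with $X_\lambda\in\mathfrak{gl}_n(\CC)$, for arbitrary $n$.
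The derivation is $\dif/\dif t$, and $\pr{x}{y}$ is the constant term of $\operatorname{tr}(xy)$.
\item The \emph{vector algebra} is $\CC^3$ with the cross product and the dot product.
The derivation is $x'=A\times x$ for a fixed vector $A$.
\end{itemize}
In this section the $e_\zeta$, or equivalently $B,C,P,Q$, are variables in $\fg$.
For a function $F$ of them, $F_\zeta,F_B,\dots$ denote the gradients, so that $F_{\pm1}=F_P\pm F_B$ and $F_{\pm i}=F_Q\pm F_C$.
Let $D_F$ be the vector field $e_\zeta\mapsto[e_\zeta,F_\zeta]$.
The Lie--Poisson bracket is $\{F,G\}\coloneqq D_FG=\sum_\zeta\pr{e_\zeta}{[F_\zeta,G_\zeta]}$, that is,
\begin{equation}\label{eq:Poisson}
\begin{split}
\{F,G\}={}&\pr{P}{[F_P,G_P]+[F_B,G_B]}+\pr{B}{[F_P,G_B]+[F_B,G_P]}\\
&+\pr{Q}{[F_Q,G_Q]+[F_C,G_C]}+\pr{C}{[F_Q,G_C]+[F_C,G_Q]}.
\end{split}
\end{equation}
The symmetry of second derivatives gives
\begin{equation}\label{eq:gradient}
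\{F,G\}_\zeta=D_FG_\zeta-D_GF_\zeta+[F_\zeta,G_\zeta].
\end{equation}
For even $k$, put $H_k\coloneqq\pr{B}{C^{(k-1)}}$.
For odd $k$, put
\begin{align*}
H_k\coloneqq{}&\frac{\gamma_k}{2}\bigl(\pr{B}{B^{(k-1)}}+\pr{C}{C^{(k-1)}}\bigr)\\
&+\frac{\alpha_k}{2}\bigl(\pr{P}{P^{(k-1)}}+\pr{Q}{Q^{(k-1)}}\bigr)+\beta_k\pr{P}{Q^{(k-1)}}.
\end{align*}
A \emph{bracket} of length $d$ and weight $w$ is an iterated Poisson bracket of $H_{k_1},\dots,H_{k_d}$ with $k_1+\dots+k_d=w$.
We abbreviate $\{H_{k_1},\{H_{k_2},\{\dots,H_{k_d}\}\}\}$ to $(k_1,\dots,k_d)$.
Let $\Lambda$ be the locus $P=Q=0$.
We call a family of brackets \emph{independent} if no nontrivial $\QQ$-linear combination of them has vanishing gradients along $\Lambda$ in every test algebra.
\begin{lemma}\label{lem:reduction}
Suppose that, for each $d$, there are $n_d$ independent brackets of length $d$ and weight $w$.
Then $\dim(\fu/\fk)_w\geq\sum_dn_d$.
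\end{lemma}
\begin{proof}
Let $F$ be a bracket of length $d$, and let $\lambda\in\fu$ be the same Lie monomial in the $\sigma_k$.
We claim that $\psi_{0\zeta}(\lambda)$ has depth at least $d$, and that its part of depth $d$ becomes $F_\zeta$ when $\ad(A)$ is read as the derivation of $\fg$.
For $d=1$ this follows from \eqref{eq:depthone} and \ref{M3}, since the rotation $t\mapsto it$ sends $(B,C,P,Q)$ to $(C,-B,Q,P)$.
The general case follows by comparing \eqref{eq:Ihara} with \eqref{eq:gradient}.

Now suppose that a nontrivial combination of the Lie monomials attached to the given brackets lies in $\fk$, and let $d$ be the least length that occurs in it.
The ideal $I$ is homogeneous for the depth.
Hence the corresponding combination of brackets of length $d$ has vanishing gradients along $\Lambda$, which is a contradiction.
\end{proof}
\begin{proposition}\label{prop:table}
There are independent families of brackets of length $d$ and weight $w$ with the following numbers of elements.
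\[
\begin{array}{c|cccccccc}
w&2&3&4&5&6&7&8&9\\\hline
d=1&1&1&1&1&1&1&1&1\\
d=2&&1&1&2&2&3&3&4\\
d=3&&&&1&1&3&4&6\\
d=4&&&&&1&3&6&11\\
d=5&&&&&&&1&3\\
d=6&&&&&&&&2\\\hline
\textup{total }r_w&1&2&2&4&5&10&15&27
\end{array}
\]
\end{proposition}
The row $d=1$ is clear.
The other rows are proved in Sections~\ref{subsec:two}--\ref{subsec:five}, after some preparation.
% --------------------------------------------------------------------------
\subsection{Potentials and vector fields}
% --------------------------------------------------------------------------
By \eqref{eq:Poisson}, a bracket of odd length is an even function of $(P,Q)$, and a bracket of even length is an odd function of $(P,Q)$.

If $F$ has odd length, we call $F|_\Lambda$ its \emph{potential}.
For a function $U$ on $\Lambda$, put
\[
\mu(U)\coloneqq([B,U_B],[C,U_C])\in\fg^2.
\]
Let $U_k$ be the potential of $H_k$ and let $\mu_k\coloneqq\mu(U_k)$.
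Explicitly,
\[
\mu_k=\begin{cases}
([B,C^{(k-1)}],[B^{(k-1)},C])&\text{if $k$ is even},\\
\gamma_k\,([B,B^{(k-1)}],[C,C^{(k-1)}])&\text{if $k$ is odd}.
\end{cases}
\]
If $F$ has even length, then $D_F$ is tangent to $\Lambda$, and we call its restriction $V_F$ the \emph{vector field} of $F$.
With $\eta_F=(\eta_1,\eta_2)\coloneqq-(F_P,F_Q)|_\Lambda$, it is given by
\[
V_F(B)=[\eta_1,B],\qquad V_F(C)=[\eta_2,C],\qquad V_F(U)=\pr{\eta_F}{\mu(U)}.
\]
In this case $\{F,G\}$ has potential $V_F(G|_\Lambda)$ if $G$ has odd length, and vector field $[V_F,V_G]$ if $G$ has even length.
Brackets are independent as soon as their potentials, their vector fields, or their pairs $\eta_F$ are linearly independent.

For odd $k$, define an operator on $\fg^2$ by
\[
M_k(x,y)\coloneqq(\alpha_kx+\beta_ky,\ \beta_kx+\alpha_ky)^{(k-1)},
\]
and put $M_k\coloneqq0$ for even $k$.
Taking the part of \eqref{eq:Poisson} that is linear in $(P,Q)$, we obtain
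\begin{equation}\label{eq:eta}
\eta_{(k,l)}=M_k\mu_l-M_l\mu_k-\bigl([(U_k)_B,(U_l)_B],\,[(U_k)_C,(U_l)_C]\bigr).
\end{equation}
In the same way, since $U_1=0$, a bracket $G$ with potential $U$ satisfies $\eta_{\{H_1,G\}}=M_1\mu(U)$.
For any function $U$ on $\Lambda$, we denote the vector field with $\eta=M_1\mu(U)$ by $\nabla U$, and we put
\[
U*W\coloneqq(\nabla U)(W)=\pr{M_1\mu(U)}{\mu(W)}=W*U.
\]
If $U$ and $W$ are the potentials of $F$ and $G$, then $U*W$ is the potential of $\{\{H_1,F\},G\}$.
We write $N\coloneqq U_2*U_2$.

We record some values in the vector algebra.
Put
\begin{gather*}
a\coloneqq A\cdot A,\quad b\coloneqq B\cdot B,\quad c\coloneqq C\cdot C,\quad x\coloneqq A\cdot B,\quad y\coloneqq A\cdot C,\quad z\coloneqq B\cdot C,\\
\Delta\coloneqq B\cdot(A\times C),\qquad\text{so that}\qquad\Delta^2=abc+2xyz-az^2-by^2-cx^2.
\end{gather*}
All our vector fields annihilate $a$, $b$, and $c$.
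We have $B''=xA-aB$ and $C''=yA-aC$, and therefore
\[
U_2=\Delta,\qquad U_3=\frac{\gamma_3}{2}(x^2+y^2-ab-ac),\qquad U_4=-a\Delta.
\]
From $\mu_2=(zA-xC,\,yB-zA)$ we get
\begin{equation}\label{eq:vector}
\begin{gathered}
N=2(az^2+by^2+cx^2-3xyz)=2(abc-\Delta^2-xyz),\\
(\nabla U_2)(x)=-2x\Delta,\qquad(\nabla U_2)(y)=-2y\Delta.
\end{gathered}
\end{equation}
From $\mu(x)=(-B',0)$ and $\mu(y)=(0,-C')$ we get
\begin{equation}\label{eq:xy}
x*x=2(ab-x^2),\qquad x*y=az-xy.
\end{equation}
On the locus $C=0$, it follows that
\begin{equation}\label{eq:pureB}
U_3*U_3=2\gamma_3^2x^2(ab-x^2),\qquad U_3*U_5=-2\gamma_3\gamma_5ax^2(ab-x^2),
\end{equation}
and that $\nabla(U_3*U_3)$ does not annihilate $x$.
% --------------------------------------------------------------------------
\subsection{Restriction to $C=Q=0$}
% --------------------------------------------------------------------------
Call a bracket \emph{mixed} if it involves some $H_k$ with even $k$.
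Every $D_F$ is tangent to the locus $C=Q=0$, and $H_k$ vanishes on this locus for even $k$.
Hence a mixed bracket $G$ vanishes there, and so do $G_B$, $G_P$, and $D_G$.
In particular, its potential, or its component $\eta_1$, vanishes for $C=0$.

For any bracket $F$, let $\varphi(F)$ be the restriction of $F_{-i}=F_Q-F_C$ to $C=Q=0$.
This is a Lie polynomial with integer coefficients in the letters $B^{(n)}$ and $P^{(n)}$.
We may regard these letters as free, because finitely many derivatives of a loop at $t=0$ can be prescribed arbitrarily.
We have $\varphi(H_k)=B^{(k-1)}$ for even $k$.
For mixed $F$ and $G$, equation \eqref{eq:gradient} gives
\begin{equation}\label{eq:phi}
\varphi(\{F,G\})=[\varphi(F),\varphi(G)],\qquad\varphi(\{H_k,G\})=(R_k+\gamma_k\delta_k)\varphi(G)\quad(k\text{ odd}).
\end{equation}
Here $R_k\coloneqq\beta_k\ad(P^{(k-1)})+E_k$, and $E_k$ and $\delta_k$ are the derivations that commute with $x\mapsto x'$ and satisfy
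\begin{align*}
E_k(B)&=\alpha_k[B,P^{(k-1)}]+\gamma_k[P,B^{(k-1)}],&E_k(P)&=\alpha_k[P,P^{(k-1)}],\\
\delta_k(B)&=0,&\delta_k(P)&=\nu_k\coloneqq[B,B^{(k-1)}].
\end{align*}
The operator $R_k$ raises the degree in $P$ by one, and $\delta_k$ lowers it by one.
Note that $R_k\equiv\ad(P^{(k-1)})\pmod2$.

If a combination of brackets of even length has vanishing gradients along $\Lambda$, then it vanishes to order three along $\Lambda$, being odd in $(P,Q)$.
Therefore brackets of even length are independent as soon as the parts of $\varphi$ of degree at most one in $P$ are linearly independent.
% --------------------------------------------------------------------------
\subsection{Length two}\label{subsec:two}
% --------------------------------------------------------------------------
In odd weight $w$, take the $(w-1)/2$ brackets $(k,j)$ with $k$ odd and $j$ even.
They are independent, since $\varphi((k,j))\equiv[P^{(k-1)},B^{(j-1)}]\pmod2$.

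In weights $4$, $6$, and $8$, take
\[
(1,3);\qquad(1,5),\ (2,4);\qquad(1,7),\ (3,5),\ (2,6).
\]
For $C=0$, the component $\eta_1$ is $2\gamma_k\nu_k$ for $(1,k)$ and is zero for $(2,j)$.
For $(3,5)$, it contains $[B',B^{(5)}]$ with coefficient $2\alpha_3\gamma_5-4\alpha_5\gamma_3=2176$, by \eqref{eq:eta}.
Since $\varphi((2,j))=[B',B^{(j-1)}]\neq0$, the three families are independent.
% --------------------------------------------------------------------------
\subsection{Length four}\label{subsec:four}
% --------------------------------------------------------------------------
We treat length four before length three, because it settles part of the latter case.

\emph{Weight $9$.}
First take the four brackets
\[
(2,2,3,2),\quad(2,2,1,4),\quad(2,1,2,4),\quad(1,2,2,4).
\]
Their images under $\varphi$ are linear in $P$, and modulo $2$ they are the linearly independent elements
\[
[B',[B',[P'',B']]],\quad[B',[B',[P,B''']]],\quad[B',[P,[B',B''']]],\quad[P,[B',[B',B''']]].
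\]
Over $\ZZ$, every monomial in these four images has exactly three letters of odd order.
Indeed, for odd $n$, the element $E_k(B^{(n)})$ is a combination of the $[B^{(p)},P^{(q)}]$ with $p+q$ odd.

Next take the seven brackets
\begin{gather*}
(1,5,1,2),\quad(5,1,1,2),\quad(1,3,1,4),\quad(3,1,1,4),\\
(1,3,3,2),\quad(3,1,3,2),\quad(3,3,1,2).
\end{gather*}
By \eqref{eq:phi}, the part of $\varphi((k_1,k_2,k_3,j))$ that is linear in $P$ equals
\[
(\gamma_{k_2}R_{k_1}\delta_{k_2}R_{k_3}+\gamma_{k_1}\delta_{k_1}R_{k_2}R_{k_3})B^{(j-1)}.
\]
Divide it by $\gamma_5$ for the first two brackets and by $\gamma_3$ for the others, and discard the monomials with three letters of odd order.
Call the results $u_1,\dots,u_7$.
They have integer coefficients, and it suffices to prove that they are linearly independent.

Put $E\coloneqq E_1/2$, so that $E(B)=[B,P]$ and $E(P)=0$.
Then
\[
R_1=\ad(P)+2E,\qquad R_1^2\equiv\ad(P)^2,\qquad R_3\equiv\ad(P'')\pmod4.
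\]
We also have $\nu_3''=\nu_5+2[B',B''']$.
Modulo $4$, the last term contributes only discarded monomials.
We obtain the following congruences modulo $4$:
\begin{align*}
u_1&\equiv[P,[\nu_5,B']]+2[P,[B,\nu_5]']+2[E\nu_5,B']+2[\nu_5,EB'],\\
u_2&\equiv[P,[\nu_5,B']]+[\nu_5,[P,B']],\\
u_5&\equiv[P,[\nu_5,B']]+2[E\nu_5,B']+2[\nu_5,EB'],\\
u_7&\equiv[\nu_5,[P,B']]+2[\nu_5,EB']+2[P'',[\nu_3,B']].
\end{align*}
Computing $u_3$, $u_4$, and $u_6$ in the same way, we find that modulo $2$
\begin{align*}
u_1&\equiv[P,[\nu_5,B']],&u_2-u_1&\equiv[\nu_5,[P,B']],\\
u_3&\equiv[P,[\nu_3,B''']],&u_4-u_3&\equiv[\nu_3,[P,B''']],\\
\tfrac12(u_1-u_5)&\equiv[P,[B,\nu_5]'],&u_6-u_1&\equiv[\nu_3,[P'',B']],
\end{align*}
and
\[
\tfrac12(u_7+u_5-u_2)\equiv[P'',[\nu_3,B']]+[E\nu_5,B'].
\]
These seven elements are linearly independent modulo $2$.
Only the seventh involves $P^{(4)}$, through the term $[[B,[B,P^{(4)}]],B']$.
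Among the others, only the sixth involves $P''$, and only the fifth involves $B^{(5)}$.
The first four form two pairs with different sets of letters, and the two members of each pair are distinct and nonzero.
This gives $11$ independent brackets.

\emph{Weight $7$.}
Take $(2,2,1,2)$, $(1,3,1,2)$, and $(3,1,1,2)$.
After the last two are divided by $\gamma_3$, the parts of $\varphi$ linear in $P$ are congruent modulo $2$ to
\[
[B',[B',[P,B']]],\qquad[P,[\nu_3,B']],\qquad[P,[\nu_3,B']]+[\nu_3,[P,B']].
\]
These are linearly independent.

\emph{Weight $6$.}
The vector field $\nabla N$ is nonzero.
Indeed, for $a=b=c=0$ we have $N=-3\Delta^2$ by \eqref{eq:vector}, so that
\begin{equation}\label{eq:isotropic}
(\nabla N)(\Delta)=U_2*N=-6\Delta N=18\Delta^3.
\end{equation}

\emph{Weight $8$.}
Put $V\coloneqq V_{(3,2)}$ and $W\coloneqq V(U_2)$.
Take $(2,3,1,2)$ and the five brackets with vector fields
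\[
\nabla(U_3*U_3),\quad\nabla W,\quad[\nabla U_2,V],\quad\nabla(U_2*U_4),\quad[\nabla U_2,\nabla U_4].
\]
Consider a combination of them with vanishing gradients along $\Lambda$.
The field $\nabla(U_3*U_3)$ is the only one that does not vanish for $C=0$, so its coefficient is zero.
By \eqref{eq:phi} and $\gamma_1=0$, the images under $\varphi$ of the last four brackets vanish for $P=0$.
The image of $(2,3,1,2)$ becomes $\gamma_3[B',[\nu_3,B']+2[B,\nu_3]']\neq0$, so its coefficient is zero too.

Now use the vector algebra with $a=0$.
There $U_4=0$, so the last two fields vanish.
Formula \eqref{eq:eta} gives
\[
\eta_{(3,2)}=(\alpha_3-\beta_3+\gamma_3)\,xy\,(-A,A)=35xy\,(-A,A).
\]
Hence $V(x)=V(y)=0$ and $W=V(\Delta)=70x^2y^2$.
Moreover $N=-3\Delta^2-by^2-cx^2$, so $V(N)=-6\Delta W$.
By \eqref{eq:vector} and \eqref{eq:xy}, we get
\begin{align*}
(\nabla W)(x)&=-6xW,&(\nabla W)(\Delta)&=-8\Delta W,\\
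[\nabla U_2,V](x)&=2xW,&[\nabla U_2,V](\Delta)&=-2\Delta W.
\end{align*}
Thus the coefficients of these two fields are zero.
For $a\neq0$, we have $[\nabla U_2,\nabla U_4]=0$ and $\nabla(U_2*U_4)=-a\nabla N$, which is generically nonzero.

It remains to see that $[\nabla U_2,\nabla U_4]\neq0$.
In the loop algebra, take $B=X$ and $C=gY$, with constant matrices $X,Y$ and a scalar function $g$, and put $Z\coloneqq[X,Y]$.
At this point, for odd $n$,
\[
(\nabla U_{n+1})(B)=2g^{(n)}[Z,X],\qquad(\nabla U_{n+1})(C)=gg^{(n)}[Z,Y].
\]
When we differentiate $(\nabla U_{m+1})(B)=[2[B,C^{(m)}]+[B^{(m)},C],B]$ in this direction, all terms are symmetric in $m$ and $n$ except the one that comes from varying $C^{(m)}$.
Therefore
\[
[\nabla U_2,\nabla U_4](B)=2\bigl((gg')'''-(gg''')'\bigr)[[X,[Z,Y]],X]=6(g'g'')'\,[[X,[Z,Y]],X],
\]
which is nonzero in general.
% --------------------------------------------------------------------------
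\subsection{Length three}
% --------------------------------------------------------------------------
In weight $6$ take $(3,1,2)$, and in weight $8$ take $(2,2,4)$, $(5,1,2)$, $(3,1,4)$, and $(3,3,2)$.
Their Poisson brackets with $H_1$ belong to the independent families of Section~\ref{subsec:four}.
Since $\eta_{\{H_1,G\}}=M_1\mu(G|_\Lambda)$, their potentials are linearly independent.

For even $j,l$ and odd $k$, put $W_{jkl}\coloneqq V_{(k,j)}(U_l)$.
In weights $5$, $7$, and $9$, take the brackets with potentials
\begin{gather*}
W_{212};\qquad U_3*U_3,\ W_{214},\ W_{232};\\
U_3*U_5,\ W_{414},\ W_{216},\ W_{234},\ W_{252},\ V_{(2,4)}(U_3).
\end{gather*}
By \eqref{eq:pureB}, restriction to $C=0$ shows that $U_3*U_3$ and $U_3*U_5$ cannot occur in a linear relation.
In the loop algebra, take
\[
B=e^{-t}X,\qquad C=(e^{c_1t}+e^{c_2t})Y,\qquad c_1+c_2=2,\quad c_1\neq1,\quad\operatorname{tr}([X,Y]^2)=1.
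\]
Put $m\coloneqq c_1c_2$, $p_n\coloneqq c_1^n+c_2^n$, and $q\coloneqq c_1^{j-1}c_2^{l-1}+c_2^{j-1}c_1^{l-1}$.
Since $(c_1-1)^2=(c_2-1)^2=1-m$, formula \eqref{eq:eta} gives
\[
W_{jkl}=(1-m)^{(k-1)/2}\bigl(\alpha_k(q+2)-\beta_k(p_{j-1}+p_{l-1})\bigr)-\gamma_k(q+p_{k-1}).
\]
Using $p_0=p_1=2$ and $p_{n+1}=2p_n-mp_{n-1}$, we find
\[
W_{212}=4m,\qquad W_{214}=-4m^2+14m-6,\qquad W_{232}=-8m^2-12m-92,
\]
which settles weights $5$ and $7$.
In weight $9$, we find
\[
\begin{pmatrix}W_{414}/4\\W_{216}/2\\W_{234}/2\\W_{252}/4\end{pmatrix}
=\begin{pmatrix}1&0&3&-3\\2&-21&36&-15\\4&25&-48&-37\\8&-241&1698&-1961\end{pmatrix}
\begin{pmatrix}m^3\\m^2\\m\\1\end{pmatrix},
\]
and the matrix has determinant $-1932480$.
The remaining potential is
\[
V_{(2,4)}(U_3)=-\gamma_3\bigl(\pr{[B,B'']}{[C',C''']}+\pr{[C,C'']}{[B',B''']}\bigr).
\]
It vanishes at the points above, but it equals $-54\gamma_3$ at $B=X+e^{-3t}Y$, $C=e^tX+e^{2t}Y$.
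So the six potentials are linearly independent.
% --------------------------------------------------------------------------
\subsection{Lengths five and six}\label{subsec:five}
% --------------------------------------------------------------------------
\emph{Length five.}
In weight $8$, the potential $U_2*N$ is nonzero by \eqref{eq:isotropic}.
In weight $9$, take the potentials
\[
G_1\coloneqq U_2*(U_2*U_3),\qquad G_2\coloneqq(2,2,2,2,1)|_\Lambda,\qquad G_3\coloneqq U_3*N.
\]
We evaluate them in the loop algebra at a constant $B=X$.

The part of $U_2*U_3$ that is linear in $C$ is $\gamma_3\pr{2[B,C']+[B',C]}{[B,B'']}$, and the rest is cubic in $C$.
At $B=X$, we have $[B,B'']=0$ and $(\nabla U_2)(B)=-2\ad(X)^2C'$.
So the part of $G_1$ that is quadratic in $C$ is
\[
-4\gamma_3\pr{[X,C']}{\ad(X)^3C'''},
\]
which is not identically zero.

The value $G_2$ is the fourth derivative of $H_1=\pr PP+\pr PQ+\pr QQ$ along the field $D_{H_2}$, which is
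\[
B\mapsto[P,C'],\qquad C\mapsto[B',Q],\qquad P\mapsto[B,C'],\qquad Q\mapsto[B',C].
\]
At the point $(X,C,0,0)$, the first three derivatives of $(P,Q)$ along this field are
\[
([X,C'],0),\qquad(0,0),\qquad([J,C'],[J',C]),\qquad\text{where }J\coloneqq[[X,C'],C'].
\]
Hence $G_2=4\pr{[X,C']}{2[J,C']+[J',C]}$, which is quartic in $C$.
For $C=gY$ and $Z=[X,Y]$, it is $\operatorname{tr}(Z[[Z,Y],Y])$ times the constant term of $8(g')^4+8g(g')^2g''$.
By integration by parts, this constant term equals that of $\frac{16}{3}(g')^4$.
So $G_2$ is not identically zero on the points $(X,gY)$.

At $B=X$, the potential $G_3=\pr{M_1\mu_3}{\mu(N)}$ is also quartic in $C$, and it vanishes for $C=gY$ because $\mu_3$ does.
In the vector algebra with $a=b=c=0$, however, \eqref{eq:vector} gives
\[
G_3=-6\Delta\,(\nabla U_2)(U_3)=12\gamma_3\Delta^2(x^2+y^2)\neq0.
\]
These observations show in turn that the coefficients of $G_1$, $G_2$, and $G_3$ in a linear relation vanish.

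\emph{Length six.}
Take the two brackets of weight $9$ with vector fields $\nabla(U_2*N)$ and $[\nabla U_2,\nabla N]$.
These fields send $U_2$ to
\[
U_2*(U_2*N)\qquad\text{and}\qquad U_2*(U_2*N)-N*N.
\]
Use the vector algebra with $a=b=c=1$.
By \eqref{eq:vector}, we have $N\equiv2(1-\Delta^2)$ modulo $xy$, and $\nabla U_2$ preserves the ideal generated by $xy$.
Multiples of $xy$ have vanishing gradients on the locus $x=y=0$.
On this locus we therefore have
\[
U_2*(U_2*N)=(24\Delta^2-8)N,\qquad N*N=16\Delta^2N.
\]
Since $\Delta^2=1-z^2$ is not constant there, these two functions are linearly independent.
This finishes the proof of Proposition~\ref{prop:table}.
% --------------------------------------------------------------------------
\subsection{Proof of Theorem~\ref{thm:main}}
% --------------------------------------------------------------------------
\begin{proof}[Proof of Theorem~\ref{thm:main}]
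By Lemma~\ref{lem:reduction} and Proposition~\ref{prop:table}, we have $\dim(\fu/\fk)_w\geq r_w$ for $2\leq w\leq9$, where
\[
(r_2,\dots,r_9)=(1,2,2,4,5,10,15,27).
\]
A direct expansion gives
\[
\prod_{n=2}^9(1-s^n)^{-r_n}=1+s^2+2s^3+3s^4+6s^5+11s^6+20s^7+37s^8+69s^9+\cdots.
\]
The partial sums of these coefficients are $1,1,2,4,7,13,24,44,81,150$.
Thus Lemma~\ref{lem:kernel} gives $\dim\cTm_w\geq d_w$ for $w\leq9$, and Theorem~\ref{thm:upper} gives the reverse inequality.
\end{proof}
% --------------------------------------------------------------------------
\section{Growth of the upper bound}\label{sec:misc}
% --------------------------------------------------------------------------
\begin{proof}[Proof of Corollary~\ref{cor:growth}]
By Section~\ref{sec:upper}, the series $K$ and $S$ have non-negative coefficients, which are bounded by those of the Hilbert series $(1-s)/(1-2s)$ of $\cU(\fu)$.
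Hence
\[
f(s)\coloneqq s^2+\frac{1-2s}{(1-s)^2}\,S(s^2)
\]
is holomorphic for $|s|<1/\sqrt2$.
It is positive on $[0,1/2]$.
For $0\leq u<1/2$ we have $K(u)\geq1$, so \eqref{eq:KS} gives $S(u)\leq(1-u)^2/(1-2u)$.
For $1/2\leq s\leq10/19$, it follows that
\[
\frac{2s-1}{s^2(1-s)^2}\,S(s^2)\leq\frac{2s-1}{s^2(1-s)^2}\cdot\frac{(1-s^2)^2}{1-2s^2}<0.847\cdot1.173<1,
\]
because both factors are increasing in $s$.
So $f$ is positive on $[0,10/19]$, and $K=f^{-1/2}$ continues analytically along this interval.
By Pringsheim's theorem, the radius of convergence of $K$ exceeds $10/19$.
Finally, $K(1/2)=2$, so the singularity of $(1-sK(s))/(1-2s)$ at $s=1/2$ is removable.
Therefore $d_w=O(1.9^w)$, and Theorem~\ref{thm:upper} gives the claim.
\end{proof}
% --------------------------------------------------------------------------
\end{document}
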